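\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mb}{\boldsymbol}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PT}{\mathcal P_T}
\newcommand{\PTp}{\mathcal P_{T^\perp}}
\newcommand{\PO}{\mathcal P_\Omega}
\newcommand{\PQ}{\mathcal P_Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\UV}{\mb U\mb V^*}

\begin{document}

\title{Compressive Principal Component Pursuit\\ Without Dual Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wright, Ganesh, Min and Ma proved that convex programming recovers an incoherent low-rank matrix and a randomly supported sparse matrix from a nearly minimal number of random measurements of their sum. Their proof imports a dual certificate from the theory of robust PCA and corrects it in two further stages. We give a short, self-contained proof that constructs no certificate and uses no earlier recovery theorem. One application of symmetrization and contraction handles the random support and the random measurements together, and what remains are elementary bounds on the norms of two matrices with independent entries. The argument also saves a logarithmic factor in both the rank condition and the number of measurements, and it covers all sign patterns on the support at once.
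\end{abstract}

\section{Introduction}

Many data matrices have low rank apart from a small fraction of grossly wrong entries. \emph{Robust Principal Component Analysis} (RPCA) is the task of splitting such a matrix $\mb M=\mb L_0+\mb S_0\in\R^{m\times n}$ into its low-rank part $\mb L_0$ and its sparse part $\mb S_0$. The standard convex method, \emph{Principal Component Pursuit} (PCP) \cite{CLMW,CSPW}, minimizes
\[
f(\mb L,\mb S)\;=\;\|\mb L\|_*+\lambda\|\mb S\|_1
\]
over the pairs with $\mb L+\mb S=\mb M$. Cand\`es, Li, Ma and Wright \cite{CLMW} showed that, for incoherent $\mb L_0$, it tolerates a constant fraction of randomly placed errors even when the rank is almost proportional to the dimension.

\subsection{Compressive RPCA}

Suppose that we see only the projection of $\mb M$ onto a subspace $Q\subseteq\R^{m\times n}$. The corresponding program is \emph{Compressive Principal Component Pursuit} (CPCP):
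\begin{equation}\label{eq:cpcp}
\text{minimize}\quad f(\mb L,\mb S)\quad\text{subject to}\quad \PQ[\mb L+\mb S]=\PQ[\mb L_0+\mb S_0].
\end{equation}
The main theorem of Wright, Ganesh, Min and Ma \cite[Theorem 2.1]{WGMM} says that for a uniformly random $Q$, this program succeeds under the same type of conditions as PCP, once $\dim Q$ exceeds the number of degrees of freedom of $(\mb L_0,\mb S_0)$ by a factor $C\log^2m$. Our purpose is to give a simpler proof of that theorem.

\subsection{A Direct Argument}

We show directly that every nonzero feasible perturbation $(\mb A,\mb B)$ of $(\mb L_0,\mb S_0)$ increases $f$. Randomness enters this question through two quantities: the $\ell^1$ mass of $\mb B$ on the support of $\mb S_0$, and the $\ell^1$ norm of the measurements of $\mb A+\mb B$. If both were equal to their expectations, the conclusion would be immediate.

The two quantities have the same form, since each is a sum of absolute values of independent random linear functionals. Symmetrization and contraction therefore bound their joint deviation from the mean by a single \emph{linear} form. We measure this deviation in a norm, given in \eqref{eq:N}, that depends on neither the support nor the measurements. In that norm the linear form is controlled by H\"older's inequality.

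Section \ref{sec:model} states the theorem, and Section \ref{sec:lit} discusses earlier work. Section \ref{sec:opt} contains the deterministic part of the argument, Section \ref{sec:prob} proves two standard probabilistic lemmas, and Section \ref{sec:proof} combines them.

\section{Models and Main Results}\label{sec:model}

Let $m\ge n$, and let $\mb L_0\in\R^{m\times n}$ be a fixed matrix of rank $r\ge1$. Write $\mb U\in\R^{m\times r}$ and $\mb V\in\R^{n\times r}$ for its matrices of left and right singular vectors. As in \cite{CLMW,WGMM}, we call $\mb L_0$ \emph{$\mu$-incoherent} when
\begin{equation}\label{eq:inc}
\max_i\|\mb U^*\mb e_i\|_2^2\le\frac{\mu r}{m},\qquad
\max_j\|\mb V^*\mb e_j\|_2^2\le\frac{\mu r}{n},\qquad
\|\UV\|_\infty\le\sqrt{\frac{\mu r}{mn}}.
\end{equation}
The sparse term is supported in a random set $\Omega$ that contains each position $(i,j)$ independently with probability $\rho$. The subspace $Q$ is independent of $\Omega$ and is Haar distributed among the $q$-dimensional subspaces of $\R^{m\times n}$.

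\begin{theorem}[\bf Compressive PCP Recovery]\label{thm:main}
There are numerical constants $c_r,c_\rho,C_Q>0$ with the following property. In the model above, suppose that $m\ge3$, that $\mb L_0$ is $\mu$-incoherent, and that
\begin{equation}\label{eq:hyp}
r\le\frac{c_r\,n}{\mu\log m},\qquad \rho\le c_\rho,\qquad q\ge C_Q\,(\rho mn+mr)\log m .
\end{equation}
Then with probability at least $1-m^{-10}$, for every $\mb S_0$ supported in $\Omega$, the pair $(\mb L_0,\mb S_0)$ is the unique solution of \eqref{eq:cpcp} with $\lambda=1/\sqrt m$.
\end{theorem}

Theorem 2.1 of \cite{WGMM} assumes \eqref{eq:hyp} with $\log^2m$ in place of both logarithms. It also assumes that the nonzero entries of $\mb S_0$ have independent symmetric signs, and it gives recovery with probability $1-Cm^{-9}$. It follows from Theorem \ref{thm:main} on taking $\Omega=\operatorname{supp}(\mb S_0)$. (For $m\le2$ it asserts nothing once $C\ge2^9$.) We make no attempt to optimize the constants, and our value of $c_\rho$ is very small.

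\paragraph{Notation.}
We write $\|\cdot\|$, $\|\cdot\|_*$ and $\|\cdot\|_F$ for the operator, nuclear and Frobenius norms. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise. The operator $\PO$ sets the entries outside $\Omega$ to zero. The subspace $T=\{\mb U\mb X^*+\mb Y\mb V^*:\mb X\in\R^{n\times r},\ \mb Y\in\R^{m\times r}\}$ consists of matrices of rank at most $2r$. The orthogonal projections onto $T^\perp$ and $T$ are
\[
\PTp\mb X=(\mb I-\mb U\mb U^*)\mb X(\mb I-\mb V\mb V^*),\qquad \PT\mb X=\mb X-\PTp\mb X.
\]
For a random variable $\xi$ and $p\ge1$, we put $\E_p[\xi]=(\E|\xi|^p)^{1/p}$. Logarithms are natural. The letter $C$ denotes a numerical constant that may change from line to line. It never depends on the parameter $\varepsilon$ introduced in Section \ref{sec:opt}.

\section{Relationship to the Literature}\label{sec:lit}

The proof in \cite{WGMM} has three stages. The first takes the PCP certificate of \cite{CLMW}, which is built from the golfing scheme of Gross \cite{Gross} and a Neumann series. That construction has to be revisited to improve its constants and bound its Frobenius norm. The second stage moves the certificate into $Q$ by another golfing scheme, analyzed with Slepian's inequality and Gaussian concentration. The third makes the certificate exact, using another Neumann series and bounds on the angles between $T$, $\Omega$ and $Q^\perp$. Our proof needs none of these stages. In particular, we bypass the certificate upgrade theorem for general decomposable norms \cite[Theorem 4.7]{WGMM}, and we do not reprove it.

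We know of no other proof of the CPCP theorem in its full range of parameters. For a single structured signal, short analyses of Gaussian measurements are given by Cand\`es and Recht \cite{CR} and by Chandrasekaran et al.\ \cite{CRPW}. Using these methods in the second stage would still leave the analysis of PCP itself. Among later results on superpositions, McCoy and Tropp \cite{MT} assume that the components are randomly rotated relative to one another, and Gu and Banerjee \cite{GB} assume that their descent cones are separated. Tanner and Vary \cite{TV} use restricted isometries and allow any support of size $s$. They require $\mu r\sqrt s\lesssim\sqrt{mn}$, and their $\lambda$ depends on $r$ and $s$.

The tools used here are classical. Lemma \ref{lem:lin} is a special case of the symmetrization and contraction principles \cite[Lemma 6.3 and Theorem 4.12]{LT}, and Lemma \ref{lem:norms} consists of textbook subgaussian estimates \cite{V12}. Our treatment of the measurements follows Plan and Vershynin \cite[Lemma 2.1]{PV}; see also the proof of the $M^*$ bound in \cite[Section 5]{V15}. Splitting a Gaussian matrix along $T$ and $T^\perp$ is familiar from \cite{CRPW}. Rademacher complexities of nuclear norm balls have long been used for approximate matrix completion \cite{SS,FS}.

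Two recent papers are closest to our treatment of the support. Gong, Lai and Ma \cite{GLM} study the process $\|\PO\mb B\|_1-\rho\|\mb B\|_1$ for $\mb B\in T$, in connection with nonconvex RPCA. They control it by generic chaining when $\rho\lesssim1/\log m$ and $r\lesssim\sqrt{n/\mu}/\log m$. Chen et al.\ \cite{CZJDL} prove a null space property on random supports for basis pursuit with subsampled unitary matrices. Like us, they compare the $\ell^1$ mass on the support with a linear process and obtain all sign patterns at once. What we add is the norm \eqref{eq:N} and the observation that in this norm one comparison settles both separation and compression.

\section{A Primal Optimality Condition}\label{sec:opt}

Let $\varepsilon\in(0,1/12]$ be a numerical constant, to be fixed at the end of the proof. We take $c_r=\varepsilon^2$, $c_\rho=e^{-1/\varepsilon^2}$ and $C_Q=\varepsilon^{-4}$. With $d=\rho mn+mr$, the hypotheses \eqref{eq:hyp} read
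\begin{equation}\label{eq:eps}
\frac{\mu r\log m}{n}\le\varepsilon^2,\qquad \rho\le e^{-1/\varepsilon^2},\qquad \frac{d\log m}{q}\le\varepsilon^4 .
\end{equation}
By rotation invariance, we may take $Q$ to be the span of independent matrices $\mb G_1,\dots,\mb G_q$ with iid $\mathcal N(0,1)$ entries, independent of $\Omega$. Set
\[
\lambda=\frac1{\sqrt m},\qquad \theta=\frac1\varepsilon\sqrt{\frac dm},\qquad \gamma=\frac\theta q\sqrt{\frac\pi2}.
\]
From $d\ge mr$, \eqref{eq:inc} and \eqref{eq:eps}, we have
\begin{equation}\label{eq:small}
\|\UV\|_F=\sqrt r\le\varepsilon\theta,\qquad \|\UV\|_\infty\le\varepsilon\lambda,\qquad \rho\le\varepsilon .
\end{equation}

For a pair of matrices $z=(\mb A,\mb B)$ we always write $\mb H=\mb A+\mb B$. Define
\begin{align}
N(z)&=\|\PTp\mb A\|_*+\lambda\|\mb B\|_1+\theta\|\mb H\|_F,\label{eq:N}\\
R(z)&=2\lambda\|\PO\mb B\|_1-\gamma\sum_{k=1}^q|\ip{\mb G_k}{\mb H}|.\label{eq:R}
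\end{align}
The function $N$ is a norm, since $N(z)=0$ forces $\mb B=\mb H=\mb 0$. Its unit ball $K$ is compact and is not random. The random function $R$ is positively homogeneous. Because $\E|\ip{\mb G_k}{\mb H}|=\sqrt{2/\pi}\,\|\mb H\|_F$, its mean at a fixed $z$ is
\begin{equation}\label{eq:mean}
\bar R(z)=2\rho\lambda\|\mb B\|_1-\theta\|\mb H\|_F .
\end{equation}
Recovery will follow from a bound on the single random variable
\[
Z=\sup_{z\in K}\,\bigl(R(z)-\bar R(z)\bigr).
\]

\begin{lemma}\label{lem:opt}
If $Z\le1/2$, then for every $\mb S_0$ supported in $\Omega$, the pair $(\mb L_0,\mb S_0)$ is the unique solution of \eqref{eq:cpcp}.
\end{lemma}

\begin{proof}
Let $(\mb L_0+\mb A,\mb S_0+\mb B)$ be feasible, and put $z=(\mb A,\mb B)$. We start from the usual inequalities
\begin{align*}
\|\mb L_0+\mb A\|_*&\ge\|\mb L_0\|_*+\ip{\UV}{\mb A}+\|\PTp\mb A\|_*,\\
\|\mb S_0+\mb B\|_1&\ge\|\mb S_0\|_1+\|\mb B\|_1-2\|\PO\mb B\|_1 .
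\end{align*}
For the first, choose $\mb W$ with $\|\mb W\|\le1$ and $\ip{\mb W}{\PTp\mb A}=\|\PTp\mb A\|_*$, and pair $\mb L_0+\mb A$ with $\UV+\PTp\mb W$, which has operator norm one. The second is the triangle inequality on $\Omega$.

Feasibility means that $\ip{\mb G_k}{\mb H}=0$ for every $k$. By homogeneity, then,
\[
2\lambda\|\PO\mb B\|_1=R(z)\le\bar R(z)+\tfrac12N(z).
\]
Also, $\mb A=\mb H-\mb B$ and \eqref{eq:small} give $|\ip{\UV}{\mb A}|\le\varepsilon\theta\|\mb H\|_F+\varepsilon\lambda\|\mb B\|_1\le\varepsilon N(z)$. Using \eqref{eq:mean}, we obtain
\begin{align*}
f(\mb L_0+\mb A,\mb S_0+\mb B)-f(\mb L_0,\mb S_0)
&\ge\|\PTp\mb A\|_*+\lambda\|\mb B\|_1-\bar R(z)-(\tfrac12+\varepsilon)N(z)\\
&=(\tfrac12-\varepsilon)N(z)-2\rho\lambda\|\mb B\|_1\\
&\ge(\tfrac12-3\varepsilon)N(z)\;\ge\;\tfrac14N(z).
\end{align*}
This is positive unless $z=0$.
\end{proof}

To bound $Z$, we will need the suprema over $K$ of linear forms in $\mb B$ and in $\mb H$.

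\begin{lemma}\label{lem:dual}
For every $\mb X\in\R^{m\times n}$,
\begin{align}
\sup_{z\in K}\lambda\ip{\mb X}{\mb B}&\le\lambda\|\mb X\|+\|\PT\mb X\|_\infty+\frac{\varepsilon}{\sqrt d}\|\mb X\|_F,\label{eq:dualB}\\
\sup_{z\in K}\ip{\mb X}{\mb H}&\le2\|\mb X\|+\sqrt m\,\|\PTp\mb X\|_\infty.\label{eq:dualH}
\end{align}
\end{lemma}

\begin{proof}
Since $\PTp\mb H=\PTp\mb A+\PTp\mb B$, we have the identities
\begin{align*}
\ip{\mb X}{\mb B}&=-\ip{\mb X}{\PTp\mb A}+\ip{\PT\mb X}{\mb B}+\ip{\PTp\mb X}{\mb H},\\
\ip{\mb X}{\mb H}&=\phantom{-}\ip{\mb X}{\PTp\mb A}+\ip{\PTp\mb X}{\mb B}+\ip{\mb X}{\PT\mb H}.
\end{align*}
On $K$ we have $\|\PTp\mb A\|_*\le1$, $\|\mb B\|_1\le1/\lambda$ and $\|\mb H\|_F\le1/\theta$. As $\PT\mb H$ has rank at most $2r$, we also have $\|\PT\mb H\|_*\le\sqrt{2r}/\theta\le1$. Apply H\"older's inequality to each term, and note that $\lambda/\theta=\varepsilon/\sqrt d$.
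\end{proof}

\section{Key Probabilistic Lemmas}\label{sec:prob}

Both lemmas in this section are standard, and we include their proofs to keep the argument complete. The first replaces a centered sum of absolute values by a linear form.

\begin{lemma}[\bf Symmetrization and contraction]\label{lem:lin}
Let $K$ be a compact subset of a Euclidean space with $0\in K$, and let $p\ge1$. Let $(\ell_k)$ be finitely many independent random linear functionals with finite $p$-th moments, and let $R=\sum_k\pm|\ell_k|$, with any fixed choice of signs. If $(\sigma_k)$ are independent Rademacher variables, independent of $(\ell_k)$, then
\[
\E_p\Bigl[\sup_K\,(R-\E R)\Bigr]\le2\,\E_p\Bigl[\sup_K\sum_k\sigma_k\ell_k\Bigr].
\]
\end{lemma}

\begin{proof}
Every supremum below is nonnegative, because $0\in K$. Let $R'$ be formed from an independent copy $(\ell_k')$ of $(\ell_k)$. Exchanging $\ell_k$ with $\ell'_k$ preserves the joint law, so the process $R-R'$ has the same law as $\sum_k\sigma_k(|\ell_k|-|\ell_k'|)$. Jensen's inequality and the triangle inequality give
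\[
\E_p\Bigl[\sup_K\,(R-\E R)\Bigr]\le\E_p\Bigl[\sup_K\,(R-R')\Bigr]\le2\,\E_p\Bigl[\sup_K\sum_k\sigma_k|\ell_k|\Bigr].
\]
We now remove the absolute values one at a time. Condition on everything except $\sigma_k$. Let $h$ be the sum of the other terms in their current form, and put $a_\pm=\sup_K(h\pm\ell_k)$. Then
\[
\sup_K\,(h+|\ell_k|)=\max(a_+,a_-),\qquad 0\le\sup_K\,(h-|\ell_k|)\le\min(a_+,a_-).
\]
Taking $p$-th powers and averaging shows that the $p$-th moment of the supremum does not decrease when $\sigma_k|\ell_k|$ is replaced by $\sigma_k\ell_k$.
\end{proof}

The second lemma bounds the norms that appear in Lemma \ref{lem:dual}. Call a random variable $\xi$ \emph{$s$-subgaussian} if $\E e^{t\xi}\le e^{s^2t^2/2}$ for all real $t$.

\begin{lemma}[\bf Moment bounds]\label{lem:norms}
Let $m\ge\max(n,3)$ and $p=10\log m$.
\begin{itemize}
\item[(a)] Every random variable $\xi$ satisfies $\E_p[\xi]^2\le p+\log\E e^{\xi^2}$.
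\item[(b)] Let $\mb X\in\R^{m\times n}$ have independent $s$-subgaussian entries. Let $\mathcal P$ be a fixed orthogonal projection on $\R^{m\times n}$ with $\|\mathcal P[\mb e_i\mb e_j^*]\|_F\le b$ for all $i,j$. Then
\[
\E_p\bigl[\|\mb X\|\bigr]\le Cs\sqrt m,\qquad \E_p\bigl[\|\mathcal P\mb X\|_\infty\bigr]\le Csb\sqrt{\log m}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $a=\log\E e^{\xi^2}\ge0$, which we may assume finite. From $x\le e^x$ we get $\xi^2\le a+p\,e^{(\xi^2-a)/p}$, and $\E_p[e^{(\xi^2-a)/p}]=1$. Hence $\E_p[\xi]^2\le\E_p[\xi^2]\le a+p$.

(b) If $\xi$ is $s$-subgaussian and $g$ is an independent standard normal variable, then
\[
\E e^{\xi^2/(4s^2)}=\E e^{g\xi/(\sqrt2s)}\le\E e^{g^2/4}=\sqrt2 .
\]
Any $s$-subgaussian variables $\xi_1,\dots,\xi_J$ therefore satisfy $\E\max_je^{\xi_j^2/(4s^2)}\le2J$, and (a) gives
\begin{equation}\label{eq:max}
\E_p\Bigl[\max_{j\le J}|\xi_j|\Bigr]\le2s\sqrt{p+\log(2J)}.
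\end{equation}
By independence, $\ip{\mb X}{\mb Y}$ is $s\|\mb Y\|_F$-subgaussian for each fixed $\mb Y$. The entries of $\mathcal P\mb X$ are thus $sb$-subgaussian, and \eqref{eq:max} with $J=mn$ gives the second bound.

For the first, take $1/4$-nets of the unit spheres of $\R^m$ and $\R^n$. By comparison of volumes, they can be chosen with at most $9^m$ and $9^n$ points. Then $\|\mb X\|\le\max|\mb u^*\mb X\mb v|+\frac12\|\mb X\|$, with the maximum over $\mb u$ and $\mb v$ in the nets. Apply \eqref{eq:max} with $J\le9^{2m}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Compressive PCP Recovery}\label{sec:proof}

By Lemma \ref{lem:opt}, it suffices to show that $\mathbb P[Z>1/2]\le m^{-10}$. Put $p=10\log m$. Paragraph (i) bounds $\E_p[Z]$ by two terms, paragraphs (ii) and (iii) show that each is at most $C\varepsilon$, and paragraph (iv) concludes.

\paragraph{(i) Passing to a linear form.}
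Let $\delta_{ij}$ be the indicator of $(i,j)\in\Omega$. The function $R$ in \eqref{eq:R} has the form required by Lemma \ref{lem:lin}, with the $mn+q$ independent functionals $z\mapsto2\lambda\delta_{ij}B_{ij}$ and $z\mapsto\gamma\ip{\mb G_k}{\mb H}$. Their Rademacher sum is
\[
2\lambda\ip{\mb\Sigma}{\mb B}+\gamma\sqrt q\,\ip{\mb G}{\mb H},\qquad\text{where}\quad
\Sigma_{ij}=\sigma_{ij}\delta_{ij},\quad \mb G=\frac1{\sqrt q}\sum_{k=1}^q\sigma_k\mb G_k .
\]
The signs in $\mb\Sigma$ are auxiliary and are unrelated to those of $\mb S_0$. The matrix $\mb G$ has iid $\mathcal N(0,1)$ entries. Lemma \ref{lem:lin} gives
\begin{equation}\label{eq:two}
\E_p[Z]\le4\,\E_p\Bigl[\sup_K\lambda\ip{\mb\Sigma}{\mb B}\Bigr]+2\gamma\sqrt q\;\E_p\Bigl[\sup_K\ip{\mb G}{\mb H}\Bigr].
\end{equation}

\paragraph{(ii) The support term.}
The entries of $\mb\Sigma$ are independent and $\varepsilon$-subgaussian. Indeed, for $k\ge1$ we have $\rho\le e^{-1/\varepsilon^2}\le k!\,\varepsilon^{2k}$ and $(2k)!\ge2^k(k!)^2$, so
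\[
\E e^{t\Sigma_{ij}}=1+\sum_{k\ge1}\frac{\rho\,t^{2k}}{(2k)!}\le\sum_{k\ge0}\frac{(\varepsilon t)^{2k}}{2^kk!}=e^{\varepsilon^2t^2/2}.
\]
By incoherence,
\[
\|\PT[\mb e_i\mb e_j^*]\|_F^2=1-\bigl(1-\|\mb U^*\mb e_i\|_2^2\bigr)\bigl(1-\|\mb V^*\mb e_j\|_2^2\bigr)\le\frac{2\mu r}{n}.
\]
Lemma \ref{lem:norms}(b) and \eqref{eq:eps} now yield
\[
\lambda\,\E_p\bigl[\|\mb\Sigma\|\bigr]\le C\varepsilon,\qquad
\E_p\bigl[\|\PT\mb\Sigma\|_\infty\bigr]\le C\varepsilon\sqrt{\frac{2\mu r\log m}{n}}\le C\varepsilon .
\]
Moreover, $\|\mb\Sigma\|_F^2=|\Omega|$ and $\E e^{|\Omega|}=(1+(e-1)\rho)^{mn}\le e^{2\rho mn}$. Since $p\le10m\le10d$, Lemma \ref{lem:norms}(a) gives
\[
\E_p\bigl[\|\mb\Sigma\|_F\bigr]\le\sqrt{p+2\rho mn}\le C\sqrt d .
\]
By \eqref{eq:dualB}, the first term of \eqref{eq:two} is at most $C\varepsilon$.

\paragraph{(iii) The measurement term.}
Apply \eqref{eq:dualH} to $\mb G$, and then Lemma \ref{lem:norms}(b) with $\mathcal P=\PTp$ and $s=b=1$. The second term of \eqref{eq:two} is at most
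\[
C\gamma\sqrt q\,\sqrt{m\log m}\;=\;\frac C\varepsilon\sqrt{\frac\pi2\cdot\frac{d\log m}{q}},
\]
and by \eqref{eq:eps} this is at most a numerical multiple of $\varepsilon$.

\paragraph{(iv) Probability.}
We have shown that $\E_p[Z]\le C_0\varepsilon$, where $C_0$ is numerical and does not depend on $\varepsilon$. Fix $\varepsilon=\min\{1/12,\,1/(2eC_0)\}$. By Markov's inequality,
\[
\mathbb P[Z>1/2]\le\bigl(2\,\E_p[Z]\bigr)^p\le e^{-p}=m^{-10}.
\]
Theorem \ref{thm:main} follows. \qed

\begin{remark}[\bf Full observations]
The argument applies to any number $q$ of Gaussian matrices satisfying \eqref{eq:eps}, including $q\ge mn$, in which case they almost surely span $\R^{m\times n}$. It therefore also proves the PCP theorem of \cite{CLMW} in the Bernoulli support model. The rank condition is $r\le c_rn/(\mu\log m)$, and recovery holds for all matrices $\mb S_0$ supported in $\Omega$ simultaneously.
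\end{remark}

\end{document}
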